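\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}[theorem]{Remark}
\newtheorem{Corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\nr}[1]{\Vert#1\Vert_{(R)}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Compressible Euler-Maxwell system]{Necessary and sufficient conditions for the decay of solutions to the compressible Euler-Maxwell system in $\mathbb{R}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the damped compressible Euler-Maxwell system in $\mathbb{R}^3$ near a constant equilibrium, assuming smallness only in the critical space $B^{5/2}_{2,1}$. We show that the derivatives of order $k$ decay in $L^2$ like $t^{-(k+s)/2}$ if the data belong to $B^{2k+s}_{2,\infty}$ and the low frequencies of an effective magnetic field belong to $\dot B^{-s}_{2,\infty}$, where $0\le s\le 7/2$. The velocity, the electric field and the density decay faster. Conversely, for small data with regular density and velocity, this decay forces both conditions. The endpoint $s=7/2$ cannot be exceeded.
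\end{abstract}

\maketitle

\section{Introduction}

An electron fluid which moves through a fixed ion background and loses momentum by collisions obeys the compressible Euler-Maxwell system
\begin{equation}\label{EM0}
\left\{
\begin{array}{l}
\pa_t\rho+\dv(\rho u)=0,\\
\pa_t(\rho u)+\dv(\rho u\otimes u)+\na p(\rho)=-\rho\big(E+u\times(B_\infty+B)\big)-\nu\rho u,\\
\pa_tE-\curl B=\rho u,\qquad \pa_tB+\curl E=0,\\
\dv E=1-\rho,\qquad \dv B=0 .
\end{array}\right.
\end{equation}
Here $\rho$ is the density, $u$ the velocity, $E$ the electric field and $B_\infty+B$ the magnetic field, with $B_\infty\in\mathbb R^3$ constant. The collision frequency $\nu$ is positive, and $p$ is smooth with $p'>0$. Units are chosen so that the ion density, the plasma frequency and the speed of light equal one. The sound speed is $c:=\sqrt{p'(1)}$.

Global smooth solutions near the equilibrium were constructed in \cite{D,PWG,UWK}, and by Xu \cite{X} in the critical space $B^{5/2}_{2,1}$; see also \cite{CPSX} for hybrid spaces. The linearized system damps the frequency $\xi$ at the rate $|\xi|^2/(1+|\xi|^2)^2$ \cite{D,UK}. This rate degenerates at infinity, so decay has to be paid for with regularity. Duan \cite{D} and Ueda and Kawashima \cite{UK} proved decay estimates for data which are small in $L^1$ and in a high Sobolev norm. Tan, Wang and Wang \cite{TWW} allowed large data in $\dot H^{-s}$ ($s<3/2$) or $\dot B^{-s}_{2,\infty}$ ($s\le 3/2$). They obtained the rate $t^{-(k+s)/2}$ for derivatives of order $k$ when the $H^N$ norm is small and $N\ge\max\{5,2k+2+s\}$, and faster rates for $\rho-1,u,E$ when $N$ is larger. In the case $k=0$, $s=3/2$, the regularity was then lowered by Xu, Mori and Kawashima \cite{XMK}, for data small in $H^3\cap L^1$, and by Xu and Kawashima \cite{XK}, for data small in $B^{5/2}_{2,1}\cap\dot B^{-3/2}_{2,\infty}$.

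The aim of this paper is to find the exact price of the rate $t^{-(k+s)/2}$, at high and at low frequencies, for every $k$ and in the largest possible range of $s$. We first symmetrize the system. Let
\[
n:=\int_1^\rho\frac{\sqrt{p'(r)}}{r}\,dr,\qquad f(n):=\rho-1,\qquad g(n):=\sqrt{p'(\rho)}-c,\qquad \Omega v:=\nu v+v\times B_\infty .
\]
Then $f(0)=g(0)=0$, $f'(0)=1/c$, and \eqref{EM0} becomes
\begin{equation}\label{EM}
\left\{
\begin{array}{l}
\pa_tn+c\dv u=S_1,\qquad \pa_tu+c\na n+E+\Omega u=S_2,\\
\pa_tE-\curl B-u=S_3,\qquad \pa_tB+\curl E=0,\\
\dv E+n/c=S_4,\qquad \dv B=0,
\end{array}\right.
\end{equation}
where
\begin{equation}\label{S}
\begin{aligned}
S_1&=-u\cdot\na n-g(n)\dv u,& S_2&=-u\cdot\na u-g(n)\na n-u\times B,\\
S_3&=f(n)u,& S_4&=n/c-f(n).
\end{aligned}
\end{equation}
We write $U=(n,u,E,B)$, $Z=(n,u)$ and $m=\rho u$. A subscript $0$ indicates the value at $t=0$.

\smallskip
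\noindent\textbf{Notation.} We set $\hat\phi(\xi)=\int e^{-ix\cdot\xi}\phi\,dx$. The letters $\Lambda$, $J$ and $\Theta$ denote the Fourier multipliers $|\xi|$, $(1+|\xi|^2)^{-1/2}$ and $|\xi|/(1+|\xi|^2)$, and also their symbols. The spaces $B^\sigma_{2,q}$ and $\dot B^\sigma_{2,q}$ are the usual Besov spaces. Recall that $H^\sigma\subset B^\sigma_{2,\infty}$ and $H^3\subset B^{5/2}_{2,1}$. Low frequencies are measured by
\[
[\phi]_s:=\sup_{0<r\le1}r^{-s}\norm{\hat\phi}_{L^2(|\xi|\le r)} .
\]
For $s>0$ this is the low frequency part of the $\dot B^{-s}_{2,\infty}$ norm. For $s\le0$ it is finite whenever $\phi\in L^2$. Large constants $C$, small constants $\la>0$ and the constants implied by $\lesssim$ and $\sim$ may depend on $p,\nu,B_\infty$ and on regularity indices. Constants $C_0$ may depend on the data as well.

\smallskip
We work with the following solutions.

\begin{theorem}\label{existence}
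There is $\delta_0=\delta_0(p,\nu,B_\infty)\in(0,1]$ with the following property. If $\dv E_0=-f(n_0)$, $\dv B_0=0$ and $\delta:=\norm{U_0}_{B^{5/2}_{2,1}}\le\delta_0$, then \eqref{EM}--\eqref{S} has a unique global solution $U\in C([0,\infty);B^{5/2}_{2,1})\cap C^1([0,\infty);B^{3/2}_{2,1})$, and
\begin{equation}\label{Xu}
\norm{U}_{L^\infty_tB^{5/2}_{2,1}}+\norm{Z}_{L^2_tB^{5/2}_{2,1}}+\norm{E}_{L^2_tB^{3/2}_{2,1}}+\norm{\na B}_{L^2_tB^{1/2}_{2,1}}\lesssim\delta .
\end{equation}
If moreover $U_0\in H^N$ for some real $N\ge0$, then
\begin{equation}\label{HN}
\sup_{t\ge0}\norm{U(t)}_{H^N}^2+\int_0^\infty\left(\norm{Z}_{H^N}^2+\norm{E}_{H^{N-1}}^2+\norm{\na B}_{H^{N-2}}^2\right)dt\le C_N\norm{U_0}_{H^N}^2 .
\end{equation}
\end{theorem}

Existence, uniqueness and \eqref{Xu} are due to Xu \cite{X}, and we quote them from \cite[Theorem 1.2]{XK}. There $\nu=1$ and the ion density is arbitrary, which is equivalent to \eqref{EM0} by scaling. We prove only \eqref{HN}, which replaces the nonlinear bound in \cite{TWW} by a linear one.

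The decay is governed by the \emph{effective magnetic field}
\begin{equation}\label{H}
H:=B-\curl(P+E\times B)+\mathcal L\curl(E-\Omega P),\qquad P:=m+\Omega E,\quad \mathcal L:=\curl\Omega\curl .
\end{equation}
Quadratic expressions in $U_0$ lie in $L^1$, and therefore
\begin{equation}\label{HB}
[H_0-B_0]_s\lesssim[(u_0,E_0)]_{s-1}+\norm{U_0}_{L^2}^2\qquad\text{for }0\le s\le5/2 .
\end{equation}
Our main result is the following. It needs no smallness beyond that of Theorem \ref{existence}.

\begin{theorem}\label{decay}
Let $U$ be a solution given by Theorem \ref{existence}. Let $N\ge5/2$, $k\ge0$ and $0\le s\le7/2$ be real numbers, and assume that $U_0\in B^N_{2,\infty}$ and $[H_0]_s<\infty$. If $N\ge2k+s$, then
\begin{align}
\norm{\Lambda^k(n,u,E,B)(t)}_{L^2}&\le C_0(1+t)^{-\frac{k+s}2},\label{d1}\\
\norm{\Lambda^k(n,u)(t)}_{L^2}&\le C_0(1+t)^{-\frac{k+1+s}2}.\label{d2}
\end{align}
If $N\ge2k+1+s$, then
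\begin{equation}\label{d3}
\norm{\Lambda^k(n,u,E)(t)}_{L^2}\le C_0(1+t)^{-\frac{k+1+s}2}.
\end{equation}
If $N\ge2k+s$ and $c\ne1$, or if $N\ge2k+1+s$, then
\begin{equation}\label{d4}
\norm{\Lambda^kn(t)}_{L^2}\le C_0(1+t)^{-\frac{k+2+s}2}.
\end{equation}
If $N\ge\max\{2k+2,3\}+s$ and $B_\infty=0$, then
\begin{equation}\label{d5}
\norm{\Lambda^k(n,\dv u)(t)}_{L^2}\le C_0(1+t)^{-(\frac k2+\frac74+s)}.
\end{equation}
\end{theorem}

The proof has three ingredients. The first is an energy inequality for the part of the solution above an arbitrary frequency $R$, uniform in $R$. It uses the Lyapunov functional of \cite{UK,XMK}. All nonlinear terms go into a Gronwall factor controlled by \eqref{Xu}, a device used for global existence in \cite{G,TWW}. Schonbek's Fourier splitting \cite{S}, applied at both ends of the spectrum, then gives decay without loss of derivatives.

The second ingredient is a change of unknowns which removes from $(n,u)$ the oscillations forced by light waves. Its leading term is the classical canonical momentum, that is, the velocity minus the vector potential. Other effective unknowns for \eqref{EM0} appear in \cite{CPSX}.

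The third is the balance law for the total momentum $m+E\times B$. It places two derivatives in front of the nonlinearity in the equation for $H$, which is why $s$ can reach $7/2$.

The next two theorems show that the hypotheses are sharp.

\begin{theorem}\label{converse}
Let $k\ge0$, $0\le s\le7/2$ and $k+s>0$. There is $\delta_1\in(0,\delta_0]$, depending only on $k,p,\nu,B_\infty$, such that the following holds for the solutions of Theorem \ref{existence} with $\delta\le\delta_1$.
\begin{itemize}
\item[(i)] Suppose that $(n_0,u_0)\in B^{2k+s}_{2,\infty}$. Then each of \eqref{d1} and \eqref{d2} holds for all $t\ge 0$ if and only if $[H_0]_s<\infty$ and $(E_0,B_0)\in B^{2k+s}_{2,\infty}$.
\item[(ii)] Suppose that $(n_0,u_0)\in B^{2k+1+s}_{2,\infty}$. Then \eqref{d3} holds for all $t\ge 0$ if and only if $[H_0]_s<\infty$ and $(E_0,B_0)\in B^{2k+1+s}_{2,\infty}$.
\end{itemize}
\end{theorem}

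\begin{theorem}\label{barrier}
Let $U$ be a solution given by Theorem \ref{existence} with $\norm{\hat H_0}_{L^2(|\xi|\le r)}=o(r^{7/2})$ as $r\to0$. Then the integral
\[
\mathbb S:=\int_0^\infty\!\!\int_{\mathbb R^3}(E\otimes E+B\otimes B-\rho u\otimes u)\,dx\,dt
\]
converges absolutely. If $\mathbb S$ is not a multiple of the identity, then
\begin{equation}\label{lower}
\liminf_{t\to\infty}t^{\frac k2+\frac74}\norm{\Lambda^kB(t)}_{L^2}>0\qquad\text{for all }k\ge0 .
\end{equation}
This occurs for some arbitrarily small Schwartz data for which $\hat U_0$ and $\hat H_0$ vanish near the origin. In particular, Theorem \ref{decay} is false for every $s>7/2$.
\end{theorem}

The low frequency half of Theorem \ref{converse} is modelled on the decay characterizations for viscous fluids in \cite{B,BSXZ}. We know of no earlier proof that the high frequency regularity is necessary for the nonlinear system \eqref{EM0}. Theorem \ref{barrier} is an analogue of the criterion of Miyakawa and Schonbek \cite{MS} for the Navier-Stokes equations.

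The Hausdorff-Young and H\"older inequalities give $[\phi]_{s_q}\lesssim\norm\phi_{L^q}$ for $1\le q\le2$, where $s_q:=3(\frac1q-\frac12)$. If $(1+|x|)B_0\in L^1$, then $\hat B_0$ is Lipschitz, and $\xi\cdot\hat B_0=0$ forces $\hat B_0(0)=0$. Hence \eqref{HB} yields the following consequence.

\begin{Corollary}\label{cor}
Let $U$ be a solution given by Theorem \ref{existence}, with $U_0\in B^N_{2,\infty}$ and $N\ge5/2$.
\begin{itemize}
\item[(i)] Let $B_0\in L^q$ with $1\le q\le2$. If $q<6/5$, assume also that $(u_0,E_0)\in L^{3q/(3-q)}$. Then the conclusions of Theorem \ref{decay} hold with $s=s_q$.
\item[(ii)] If $(u_0,E_0,(1+|x|)B_0)\in L^1$, then they hold with $s=5/2$.
\end{itemize}
\end{Corollary}

\begin{Remark}
Theorem \ref{decay} contains the decay theorem of \cite{TWW}, in which $p=\rho^\gamma$ and $c^2=\gamma$. It removes the smallness of the $H^N$ norm and the condition $N\ge5$, and it extends the range of $s$ from $3/2$ to $7/2$. The required values of $N$ compare as follows.
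\begin{center}\upshape
\begin{tabular}{c|c|c|c|c}
 &\eqref{d1}&\eqref{d3}&\eqref{d4}, $c\neq1$&\eqref{d5}\\ \hline
\cite{TWW}&$2k+2+s$&$2k+4+s$&$2k+6+s$&$2k+12+s$\\
Theorem \ref{decay}&$2k+s$&$2k+1+s$&$2k+s$&$\max\{2k+2,3\}+s$
\end{tabular}
\end{center}
By Theorem \ref{converse}, the first two entries of the last row cannot be lowered. We do not claim this for the last two.
\end{Remark}

\begin{Remark}
The hypothesis $U_0\in B^N_{2,\infty}$ always holds with $N=5/2$. For $k=0$ and $s=3/2$ we thus recover the rate $t^{-3/4}$ of \cite{XMK,XK} without smallness in $L^1$ or $\dot B^{-3/2}_{2,\infty}$. At the same critical regularity we also obtain $t^{-5/4}$ for $(u,E)$ and $t^{-7/4}$ for $n$. In case (ii) of Corollary \ref{cor}, the whole solution decays like $t^{-5/4}$ at the critical regularity.
\end{Remark}

Section \ref{section2} contains the energy estimates and the low frequency estimates. The theorems are proved in Section \ref{section3}.

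\section{Nonlinear energy estimates}\label{section2}

From now on $U$ is a global solution satisfying \eqref{Xu}. Since $\dot B^{3/2}_{2,1}\subset L^\infty$, the function
\[
a(t):=\norm{U(t)}_{\dot B^{3/2}_{2,1}}+\norm{\na Z(t)}_{L^\infty}
\]
controls $\norm{U}_{L^\infty}$, and \eqref{Xu} gives
\begin{equation}\label{a}
\norm a_{L^\infty(0,\infty)}+\norm a_{L^2(0,\infty)}\lesssim\delta\le1 .
\end{equation}
We also use the conservative unknown $V:=(cf(n),m,E,B)$. By \eqref{EM0}, it solves \eqref{EM} with $S_1=S_3=S_4=0$ and with $S_2$ replaced by
\begin{equation}\label{F}
F:=F_1-\dv\Pi,\quad F_1:=-f(n)E-m\times B,\quad \Pi:=m\otimes u+\big(p(\rho)-p(1)-c^2(\rho-1)\big)I .
\end{equation}

\subsection{Preliminary}

Fix an integer $M\ge2$. For $R\ge0$ let $A_R$ be the multiplier $|\xi|^2/(R^2+|\xi|^2)$, so that $A_0=I$, and set
\[
\nr\phi:=\norm{A_R^M\phi}_{L^2},\qquad\langle\phi,\psi\rangle_{(R)}:=\langle A_R^M\phi,A_R^M\psi\rangle_{L^2}.
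\]
This norm is nonincreasing in $R$. It is a version of the $K$-functional of the pair $(L^2,\dot H^{2M})$. \emph{Constants may depend on $M$, but never on $R$.} The symbol of $A_R^M$ is comparable to $\min\{1,|\xi|/R\}^{2M}$. Hence, for $\phi\in L^2$ and $0<\sigma<2M$,
\begin{equation}\label{norms}
\begin{gathered}
\norm{\Lambda^\sigma\phi}_{L^2}^2\sim\int_0^\infty R^{2\sigma}\nr\phi^2\frac{dR}R,\qquad
\norm\phi_{\dot B^\sigma_{2,1}}\sim\int_0^\infty R^\sigma\nr\phi\frac{dR}R,\\
\norm\phi_{B^\sigma_{2,\infty}}\sim\sup_{R\ge0}(1+R)^\sigma\nr\phi ,
\end{gathered}
\end{equation}
and
\begin{equation}\label{high}
\norm{\hat\phi}_{L^2(|\xi|\ge1)}\lesssim\norm\phi_{(1)},\qquad
\norm{|\xi|^\sigma\hat\phi}_{L^2(|\xi|\ge1)}^2\lesssim\int_1^\infty R^{2\sigma}\nr\phi^2\frac{dR}R .
\end{equation}
So an estimate which is uniform in $R$ passes to all of these norms.

\begin{lemma}\label{tame}
Let $h$ be smooth with $h(0)=0$. Then, for $\phi,\psi\in H^1\cap L^\infty$,
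\begin{align}
\nr{\phi\psi}&\lesssim\norm\phi_{L^\infty}\nr\psi+\norm\psi_{L^\infty}\nr\phi,\label{prod}\\
\nr{h(\phi)}&\le C(h,\norm\phi_{L^\infty})\nr\phi,\label{comp}\\
\norm{[A_R^M,\phi]\pa_i\psi}_{L^2}&\lesssim\norm{\na\phi}_{L^\infty}\nr\psi+\norm{\na\psi}_{L^\infty}\nr\phi .\label{comm}
\end{align}
In \eqref{comp}, $\phi$ may be vector valued.
\end{lemma}

\begin{proof}
The case $R=0$ is trivial, and by scaling we may take $R=1$. Write $\phi=\phi^\flat+\phi^\sharp$, where $\phi^\flat$ is obtained by a smooth Fourier cutoff, equal to one on $|\xi|\le1$ and supported in $|\xi|\le2$. The cutoff is bounded on $L^\infty$, and
\[
\norm{\na^{2M}\phi^\flat}_{L^2}+\norm{\phi^\sharp}_{L^2}\lesssim\norm\phi_{(1)}\lesssim\norm{\na^{2M}\phi_1}_{L^2}+\norm{\phi_2}_{L^2}\quad\text{whenever }\phi=\phi_1+\phi_2 .
\]
Use the decompositions
\[
\phi\psi=\phi^\flat\psi^\flat+(\phi^\sharp\psi+\phi^\flat\psi^\sharp),\qquad h(\phi)=h(\phi^\flat)+\big(h(\phi)-h(\phi^\flat)\big).
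\]
The first terms are estimated in $\dot H^{2M}$ by Moser's product and composition inequalities \cite[Proposition 2.1]{M}, and the second terms directly in $L^2$. This gives \eqref{prod} and \eqref{comp}.

For $j\ge1$, the Bessel kernel $\kappa$ of $J^{2j}$ satisfies $\kappa\in W^{1,1}$ and $|x|\na\kappa\in L^1$. Integration by parts gives
\[
[J^{2j},\phi]\pa_i\psi(x)=\int\pa_i\kappa(x-y)\big(\phi(y)-\phi(x)\big)\psi(y)\,dy-\kappa*(\psi\pa_i\phi)(x),
\]
and hence the Friedrichs estimate
\begin{equation}\label{Fr}
\norm{[J^{2j},\phi]\pa_i\psi}_{L^2}\lesssim\norm{\na\phi}_{L^\infty}\norm\psi_{L^2}.
\end{equation}
Thus $A:=A_1^M=(I-J^2)^M=J^{2M}(-\Delta)^M$ also satisfies \eqref{Fr}, and it is bounded on $L^2$ and $L^\infty$. Now
\[
[A,\phi]\pa_i\psi=[A,\phi]\pa_i\psi^\sharp+[A,\phi^\sharp]\pa_i\psi^\flat+[J^{2M},\phi^\flat]\pa_i(-\Delta)^M\psi^\flat+J^{2M}[(-\Delta)^M,\phi^\flat]\pa_i\psi^\flat .
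\]
The first and third terms are handled by \eqref{Fr}. The $L^2$ norm of the second is at most $C\norm{\phi^\sharp}_{L^2}\norm{\na\psi}_{L^\infty}$. By Moser's commutator inequality, that of the fourth is at most
$C\norm{\na\phi}_{L^\infty}\norm{\na^{2M}\psi^\flat}_{L^2}+C\norm{\na\psi}_{L^\infty}\norm{\na^{2M}\phi^\flat}_{L^2}$.
\end{proof}

We record some consequences. First,
\begin{equation}\label{UV}
\nr V\sim\nr U,\qquad\nr{f(n)}\sim\nr n,\qquad\nr{V-U}\lesssim\norm Z_{L^\infty}\nr Z .
\end{equation}
Next, $(S_1,S_2)=-\sum_i\mathsf C_i(Z)\pa_iZ-(0,u\times B)$, where the matrices $\mathsf C_i(Z)$ are symmetric, smooth in $Z$, and vanish at $Z=0$. For $W\in H^1\cap W^{1,\infty}$ we have
\[
A_R^M(\mathsf C_i\pa_iW)=[A_R^M,\mathsf C_i]\pa_iW+\pa_i(\mathsf C_iA_R^MW)-(\pa_i\mathsf C_i)A_R^MW .
\]
Lemma \ref{tame} and an integration by parts therefore give
\begin{equation}\label{quasi}
\begin{aligned}
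\nr{J(\mathsf C_i\pa_iW)}&\lesssim a\nr W+\norm{\na W}_{L^\infty}\nr Z,\\
|\langle\mathsf C_i\pa_iW,W\rangle_{(R)}|&\lesssim\big(a\nr W+\norm{\na W}_{L^\infty}\nr Z\big)\nr W .
\end{aligned}
\end{equation}
Since $A_R$ is bounded on $L^2$, the regularity in Theorem \ref{existence} justifies all the computations below.

\subsection{Energy estimates}

The functional in the next lemma comes from \cite{UK,XMK}. We repeat the computation because we need sources in several equations.

\begin{lemma}\label{Lyap}
Let $U$ solve \eqref{EM} with arbitrary sources. There is a Hermitian form $\mathcal E\sim|\hat U|^2$, depending on $\xi$, such that
\begin{equation}\label{L1}
\begin{split}
&\pa_t\mathcal E+\la\big(|\hat Z|^2+J^2|\hat E|^2+\Theta^2|\hat B|^2\big)\\
&\quad\le2\re\langle(\hat S_1,\hat S_2,\hat S_3),(\hat n,\hat u,\hat E)\rangle+CJ^2|(\hat S_1,\hat S_2)|^2+C|(\hat S_3,\hat S_4)|^2 .
\end{split}
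\end{equation}
If $S_1=S_3=S_4=0$ and $|\xi|\le1$, there is also a function $y\sim|(\hat n,\hat u,\hat E)|$ with
\begin{equation}\label{L2}
\pa_ty+\la y\lesssim|\xi||\hat B|+|\hat S_2| .
\end{equation}
\end{lemma}

\begin{proof}
The quantity $\pa_t|\hat U|^2+2\nu|\hat u|^2$ equals the first term on the right of \eqref{L1}. Put
\[
w=ci\xi\hat n+\hat E,\qquad I_1=J^2\re\langle\hat u,w\rangle,\qquad I_2=-J^4\re\langle\hat E,i\xi\times\hat B\rangle .
\]
The equations and the constraints give
\begin{align*}
\pa_tI_1&=-J^2|w|^2+J^2\re\langle\hat S_2-\Omega\hat u,w\rangle+J^2\re\langle\hat u,c^2\xi(\xi\cdot\hat u)+\hat u+i\xi\times\hat B+ci\xi\hat S_1+\hat S_3\rangle,\\
\pa_tI_2&=-\Theta^2|\hat B|^2+J^4|\xi\times\hat E|^2-J^4\re\langle\hat u+\hat S_3,i\xi\times\hat B\rangle,\\
|w|^2&=(2+c^2|\xi|^2)|\hat n|^2+|\hat E|^2-2c\re\langle\hat n,\hat S_4\rangle .
\end{align*}
By Young's inequality and $J|\xi|\le1$,
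\[
\pa_t\big(I_1+\tfrac14I_2\big)+\la\big(|\hat n|^2+J^2|\hat E|^2+\Theta^2|\hat B|^2\big)\lesssim|\hat u|^2+J^2|(\hat S_1,\hat S_2)|^2+|(\hat S_3,\hat S_4)|^2 .
\]
So \eqref{L1} holds for $\mathcal E=|\hat U|^2+\ve(I_1+I_2/4)$ with $\ve$ small. For the second statement take $y^2=|(\hat n,\hat u,\hat E)|^2+\ve I_1$. The same identities give $\pa_ty^2+\la y^2\lesssim y(|\xi||\hat B|+|\hat S_2|)$.
\end{proof}

In what follows, $y$ always denotes the function associated with $V$. Thus $y\sim|(\widehat{f(n)},\hat m,\hat E)|$, and \eqref{L2} holds with $S_2=F$.

\begin{lemma}\label{energy}
For every $R\ge0$ there is a functional $\mathcal E_R(t)\sim\nr{U(t)}^2$ such that
\begin{equation}\label{E1}
\frac d{dt}\mathcal E_R+\la\mathcal D_R\le0,\qquad\mathcal D_R:=\nr Z^2+\nr{JE}^2+\nr{\Theta B}^2\ge\nr{\Theta U}^2 .
\end{equation}
Moreover, for $0\le t_1\le t_2$,
\begin{align}
\nr{U(t_2)}^2+\int_{t_1}^{t_2}\mathcal D_R\,d\tau&\lesssim\nr{U(t_1)}^2,\label{E2}\\
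\nr{U(t_1)}^2&\lesssim\nr{U(t_2)}^2+\int_{t_1}^{t_2}\nr Z^2\,d\tau .\label{E3}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{tame} and \eqref{quasi} with $W=Z$, the sources \eqref{S} satisfy
\begin{gather*}
|\langle(S_1,S_2,S_3),(n,u,E)\rangle_{(R)}|\lesssim a\nr Z\nr U,\\
\nr{J(S_1,S_2)}+\nr{(S_3,S_4)}\lesssim a\nr U .
\end{gather*}
Multiply \eqref{L1} by the symbol of $A_R^{2M}$ and integrate in $\xi$. By Young's inequality, the resulting functional $\widetilde{\mathcal E}_R\sim\nr U^2$ satisfies
\[
\frac d{dt}\widetilde{\mathcal E}_R+\la\mathcal D_R\le Ca^2\widetilde{\mathcal E}_R .
\]
By \eqref{a}, we obtain \eqref{E1} for $\mathcal E_R=\widetilde{\mathcal E}_R\exp(-C\int_0^ta^2)$, and \eqref{E2} follows. No smallness relative to $M$ has been used. Finally, the basic energy identity gives $\frac d{dt}\nr U^2\ge-C\nr Z^2-Ca^2\nr U^2$. Gronwall's lemma, applied backward in time, yields \eqref{E3}.
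\end{proof}

\subsection{Estimates of the corrected fluid variables}

Set
\[
G:=J^2\curl B,\qquad\Gamma:=-\Omega G,\qquad\Gamma':=\pa_t\Gamma=\Omega J^2\curl\curl E .
\]
If $c=1$, let $n_*=0$ and $u_*=0$. If $c\ne1$, let $\beta=(1-c^2)^{-1}$ and
\[
n_*:=c\beta J^2\dv\Gamma,\qquad u_*:=\mathcal K\Gamma',\qquad\mathcal K:=-J^2+c^2\beta J^4\na\dv .
\]
In both cases define
\[
Y:=(n_*,G+u_*),\qquad W:=Z-Y,\qquad V_*:=(f(n),m,E,J\na B).
\]
Inspection of the symbols shows that
\begin{equation}\label{Y}
|\hat V_*|\lesssim|\hat V|,\qquad|\hat Y|\lesssim J\min\{|\hat V_*|,|(\hat E,\hat B)|\},\qquad|\hat n_*|\lesssim\Theta^2|\hat B|\lesssim J^2|\hat V_*| .
\end{equation}
In particular $\nr{\na Y}\lesssim\nr U$ and $\norm{\na Y}_{L^\infty}\lesssim\norm U_{\dot B^{3/2}_{2,1}}$. Hence
\[
b(t):=\norm{U(t)}_{\dot B^{3/2}_{2,1}}+\norm{\na W(t)}_{L^\infty}\lesssim a(t).
\]

\begin{lemma}\label{fluid}
For $R\ge0$ and $0\le t_0\le t$,
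\begin{equation}\label{W1}
\nr{W(t)}\lesssim e^{-\la(t-t_0)}\nr{W(t_0)}+\int_{t_0}^te^{-\la(t-\tau)}\big(\nr{JV_*}+\norm Z_{L^\infty}\nr U\big)\,d\tau .
\end{equation}
If $c\ne1$, then also
\begin{equation}\label{W2}
\begin{split}
\nr{W(t)}&\lesssim e^{-\la(t-t_0)}\nr{W(t_0)}\\
&\quad+\int_{t_0}^te^{-\la(t-\tau)}\big(\nr{J^2V_*}+\norm Z_{L^\infty}\nr U+b\nr Z\big)\,d\tau .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta=1$ if $c=1$, and $\theta=2$ otherwise.

{\it Step 1: The equation for $W$.}
Maxwell's equations and $J^2\Delta=J^2-I$ give
\[
E+\pa_tG=J^2E+J^2\na f(n),\qquad\pa_t\Gamma'=\Delta\Gamma+\Omega J^2\curl\curl m .
\]
Write $W=(\varrho,v)$. Since $\dv G=0$, we find
\begin{equation}\label{Weq}
\pa_tW+(c\dv v,\,c\na\varrho+\Omega v)=X:=(S_1,S_2)-(0,J^2\na f(n))+\mathcal R,
\end{equation}
where
\[
\mathcal R=\big(-\pa_tn_*-c\dv u_*,\ \Gamma-\pa_tu_*-c\na n_*-\Omega u_*-J^2E\big).
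\]
If $c\ne1$, the identity $\beta(1-c^2)=1$ yields
\[
\pa_tn_*+c\dv u_*=c^3\beta J^4\dv\Gamma',\qquad
\pa_tu_*+c\na n_*=\Gamma+\mathcal K\Gamma+\mathcal K\Omega J^2\curl\curl m .
\]
The symbol of $\mathcal K$ is $O(J^2)$, while $|\hat\Gamma|\lesssim J|\hat V_*|$ and $|\hat\Gamma'|\lesssim|\hat E|$. In both cases, therefore, $|\hat{\mathcal R}|\lesssim J^\theta|\hat V_*|$.

{\it Step 2: The energy estimate.}
Let $\mathcal G^2=\nr W^2+\ve\langle J^2v,\na\varrho\rangle_{(R)}$ with $\ve$ small and fixed, so that $\mathcal G\sim\nr W$. Since $\nr{J\na\varrho}^2=\nr\varrho^2-\nr{J\varrho}^2$, equation \eqref{Weq} gives
\[
\frac d{dt}\mathcal G^2+\la\mathcal G^2\lesssim|\langle X,W\rangle_{(R)}|+\mathcal G\nr{JX}+\nr{J\varrho}^2 .
\]
We have $n=\varrho+n_*$. By \eqref{UV} and \eqref{Y}, for every $\ve'>0$,
\begin{gather*}
\nr{J\varrho}^2\le\nr\varrho\nr{J^2\varrho}\lesssim\mathcal G\big(\nr{J^2V_*}+\norm Z_{L^\infty}\nr Z\big),\\
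\nr{J^2\na f(n)}\le\ve'\nr{f(n)}+C_{\ve'}\nr{J^2f(n)}\lesssim\ve'\mathcal G+C_{\ve'}\nr{J^2V_*}.
\end{gather*}
Next write
\[
(S_1,S_2)=-\sum_i\mathsf C_i\pa_iW-\sum_i\mathsf C_i\pa_iY-(0,u\times B).
\]
The first sum is estimated by \eqref{quasi}. By Lemma \ref{tame}, the $\nr\cdot$ norm of the other terms is at most $C\norm Z_{L^\infty}\nr U+Cb\nr Z$. Choose $\ve'$ small and use $a\le\ve'+a^2/\ve'$. We arrive at
\[
\frac d{dt}\mathcal G+\la\mathcal G\lesssim a^2\mathcal G+\nr{J^\theta V_*}+\norm Z_{L^\infty}\nr U+b\nr Z .
\]
Gronwall's lemma and \eqref{a} give \eqref{W2}. They also give \eqref{W1}, because $J^\theta\le J$ and $b\nr Z\lesssim a\mathcal G+\nr{JV_*}$, and $a\mathcal G$ is treated as before.
\end{proof}

\subsection{Negative Besov estimates}

The symbol $L(\xi)$ of $\mathcal L$ is homogeneous of degree two and maps into the plane $\{z\in\mathbb C^3:\xi\cdot z=0\}$. On this plane $\re\langle L(\xi)z,z\rangle=\nu|\xi|^2|z|^2$, so that
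\begin{equation}\label{semi}
|e^{-tL(\xi)}z|=e^{-\nu|\xi|^2t}|z|\qquad\text{if }\xi\cdot z=0 .
\end{equation}
We introduce
\[
\Sigma:=E\otimes E+B\otimes B-\tfrac12(|E|^2+|B|^2)I-\Pi,\qquad Q(t):=\int_0^t\norm{U}_{L^2}^2\,d\tau .
\]
Bounding quadratic terms in $L^1$, we have for $|\xi|\le1$
\begin{equation}\label{quad}
|\hat\Sigma|+|\hat F|+|\widehat{E\times B}|+|\hat V-\hat U|\lesssim\norm U_{L^2}^2,\qquad|\hat H-\hat B|\lesssim|\xi|\big(y+\norm U_{L^2}^2\big).
\end{equation}
Also, \eqref{E2} with $R=0$ implies
\begin{equation}\label{Qt}
\norm{U(\tau)}_{L^2}^2\lesssim Q(t)/t\qquad\text{for }\tau\ge t/2>0 .
\end{equation}

\begin{lemma}\label{low}
There is $r_0\in(0,1]$ such that, for $t\ge0$ and almost every $|\xi|\le r_0$,
\begin{equation}\label{low1}
\Big|\hat H(t)-e^{-tL}\hat H_0-\int_0^te^{-(t-\tau)L}\big(\xi\times\hat\Sigma(\tau)\xi\big)\,d\tau\Big|\lesssim|\xi|\big(|\hat H_0|+|\xi|^4|\hat V_0|+|\xi|^2Q(t)\big).
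\end{equation}
Moreover, for $t\ge1$ and $r\le r_0$,
\begin{equation}\label{low2}
\norm{(\hat U,\hat V)(t)}_{L^2(|\xi|\le r)}\lesssim\norm{\hat H_0}_{L^2(|\xi|\le r)}+(r^4+e^{-\la t})\norm{U_0}_{L^2}+\big(r^{7/2}+r^{3/2}t^{-1}\big)Q(t).
\end{equation}
\end{lemma}

\begin{proof}
Insert $f(n)=-\dv E$ and $m=\pa_tE-\curl B$ into $F_1$, and use $\pa_tB=-\curl E$ and $\dv B=0$. This gives the Maxwell stress identity $F=\dv\Sigma-\pa_t(E\times B)$. The equations for $m$ and $E$ give
\[
\pa_tP=-E+\Omega\curl B-c^2\na f(n)+F .
\]
Therefore
\begin{align*}
\pa_t\big(B-\curl(P+E\times B)\big)&=-\mathcal LB-\curl\dv\Sigma,\\
\pa_t(E-\Omega P)&=P+(I-\Omega^2)\curl B+c^2\Omega\na f(n)-\Omega F .
\end{align*}
By \eqref{H}, it follows that
\begin{equation}\label{Heq}
\pa_tH+\mathcal LH=-\curl\dv\Sigma+\mathcal R_H,
\end{equation}
where
\[
\mathcal R_H=\mathcal L\curl\big((I-\Omega^2)\curl B+c^2\Omega\na f(n)-\Omega F-E\times B\big)+\mathcal L^2\curl(E-\Omega P).
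\]
Every term of \eqref{Heq} is divergence free. From \eqref{quad} and $|\widehat{f(n)}|\le|\xi||\hat E|$ we get, for $|\xi|\le1$,
\begin{equation}\label{RH}
|\hat{\mathcal R}_H|\lesssim|\xi|^4|\hat H|+|\xi|^5y+|\xi|^3\norm U_{L^2}^2 .
\end{equation}
For small $|\xi|$, we deduce from \eqref{semi}, \eqref{L2} and \eqref{quad} that
\begin{equation}\label{Hy}
\pa_t|\hat H|+\frac\nu2|\xi|^2|\hat H|\lesssim|\xi|^5y+|\xi|^2\norm U_{L^2}^2,\qquad\pa_ty+\la y\lesssim|\xi||\hat H|+\norm U_{L^2}^2 .
\end{equation}
Add $|\xi|^4$ times the second inequality to the first. If $|\xi|\le r_0$ and $r_0$ is small, the coupling terms are absorbed, and
\begin{equation}\label{Hint}
|\hat H(t)|+\int_0^t\big(|\xi|^2|\hat H|+|\xi|^4y\big)\,d\tau\lesssim|\hat H_0|+|\xi|^4|\hat V_0|+|\xi|^2Q(t).
\end{equation}
By \eqref{RH} and \eqref{Hint}, $\int_0^t|\hat{\mathcal R}_H|\,d\tau$ is bounded by the right-hand side of \eqref{low1}. Duhamel's formula now gives \eqref{low1}. Finally, \eqref{Hy} and \eqref{Qt} give, for $t\ge1$,
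\[
y(t)\lesssim e^{-\la t}|\hat V_0|+\sup_{\tau\le t}|\hat H(\tau)|+Q(t)/t .
\]
Together with \eqref{Hint}, \eqref{quad} and \eqref{Qt}, this proves \eqref{low2}.
\end{proof}

\section{Proof of theorems}\label{section3}

Throughout this section $T:=(1+t)^{1/2}$.

\subsection{Proof of Theorem \ref{existence}}

It remains to prove \eqref{HN}. Take $2M>N$. Estimate \eqref{E2} with $t_1=0$ and $R=0$ is the case $N=0$. For $N>0$, add to it the integral of \eqref{E2} against $R^{2N}\,dR/R$, and use \eqref{norms}.\hfill$\Box$

\subsection{Proof of Theorem \ref{decay}}

Fix $M$ with $2M>N+1$, and put $\mathcal I=\norm{U_0}_{B^N_{2,\infty}}+[H_0]_s$. Each of the conditions on $N$ in the theorem implies $k<N$.

\smallskip
{\it Step 1. Basic decay.}
We prove that, for all $R\ge0$ and $t\ge0$,
\begin{equation}\label{master}
\nr{U(t)}\lesssim(\mathcal I+\mathcal I^2)\left(T^{-s}(1+RT)^{-2M}+(R+T)^{-N}\right).
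\end{equation}
Suppose first that, for some $\sigma\ge0$ and $\mathcal A\ge0$,
\begin{equation}\label{hyp}
\norm{\hat U(t)}_{L^2(|\xi|\le K/T)}\le C_K\mathcal AT^{-\sigma}\qquad\text{for all }K\ge1,\ t\ge0 .
\end{equation}
We claim that then
\begin{equation}\label{claim}
\nr{U(t)}\lesssim\Psi(t):=\mathcal AT^{-\sigma}(1+RT)^{-2M}+\mathcal I(R+T)^{-N}.
\end{equation}
On $|\xi|\le K/T$, the symbol of $A_R^M$ is at most $C_K(1+RT)^{-2M}$. On $|\xi|\ge T/K$, it is at most $C_K$ times the symbol of $A^M_{R'}$, where $R'=\max\{R,T\}$. By \eqref{E2} and \eqref{norms},
\[
\norm{U(t)}_{(R')}\lesssim\norm{U_0}_{(R')}\lesssim\mathcal I(R+T)^{-N}.
\]
So these two regions contribute at most $C_K\Psi^2$ to $\nr U^2$. On the remaining set we have $\Theta^2\ge K^2/(4T^2)$. Let $\mu=\sigma+2M+N+1$. For $K$ large enough, \eqref{E1} gives
\[
\frac d{dt}\mathcal E_R+\frac\mu{1+t}\mathcal E_R\lesssim\frac{\Psi^2}{1+t}.
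\]
The function $(1+t)^{\mu-1}\Psi^2$ is nondecreasing, and $\mathcal E_R(0)\lesssim\Psi(0)^2$. Multiplying by $(1+t)^\mu$ and integrating, we obtain \eqref{claim}.

Now use \eqref{low2} when $t\ge1$ and $K/T\le r_0$, and use $\norm U_{L^2}\lesssim\mathcal I$ otherwise. This gives
\[
\norm{\hat U(t)}_{L^2(|\xi|\le K/T)}\le C_K\big(\mathcal IT^{-s}+T^{-7/2}Q(t)\big).
\]
Since $Q(t)\lesssim t\norm{U_0}_{L^2}^2\lesssim\mathcal IT^2$, \eqref{hyp} holds with $\mathcal A=\mathcal I$ and $\sigma=\min\{s,3/2\}$. This proves \eqref{master} for $s\le3/2$. If $s>3/2$, then \eqref{claim} with $R=0$ gives $\norm U_{L^2}\lesssim\mathcal IT^{-3/2}$, and so $Q(t)\lesssim\mathcal I^2$. As $s\le7/2$, \eqref{hyp} now holds with $\mathcal A=\mathcal I+\mathcal I^2$ and $\sigma=s$. This proves \eqref{master}.

For $R\ge1$, the first term in the bracket of \eqref{master} is dominated by the second. Hence \eqref{norms} and \eqref{high} give, for $0\le l<N$,
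\begin{equation}\label{Ul}
\norm{\Lambda^lU(t)}_{L^2}\le C_0\Phi_l,\qquad\norm{|\xi|^l\hat U(t)}_{L^2(|\xi|\ge1)}\le C_0T^{-(N-l)},
\end{equation}
where $\Phi_l:=T^{-(l+s)}+T^{-(N-l)}$. Taking $l=k$ and $N\ge2k+s$, we obtain \eqref{d1}.

\smallskip
{\it Step 2. Decay of $u$ and $E$.}
We may always apply \eqref{master} with $s=0$ and $N=5/2$, in which case $\mathcal I\lesssim1$. By \eqref{norms}, this gives the first of the bounds
\begin{equation}\label{base}
\norm{U(t)}_{\dot B^{3/2}_{2,1}}\lesssim T^{-1},\qquad\norm Z_{L^2(t,\infty;L^\infty)}\lesssim T^{-1}.
\end{equation}
The second follows from the first, because Minkowski's inequality and \eqref{E2} give
\[
\norm Z_{L^2(t,\infty;\dot B^{3/2}_{2,1})}\lesssim\int_0^\infty R^{3/2}\Big(\int_t^\infty\nr Z^2\,d\tau\Big)^{1/2}\frac{dR}R\lesssim\norm{U(t)}_{\dot B^{3/2}_{2,1}} .
\]
Put $\mathfrak n=\norm Z_{L^\infty}\nr U+\norm U_{L^\infty}\nr Z$. By \eqref{F} and Lemma \ref{tame},
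\begin{equation}\label{Fest}
\nr{F_1}\lesssim\mathfrak n,\qquad\nr\Pi\lesssim\norm Z_{L^\infty}\nr Z\lesssim\mathfrak n .
\end{equation}
By \eqref{base} and \eqref{E2},
\begin{equation}\label{nest}
\mathfrak n(t)+\norm{\mathfrak n}_{L^2(t,\infty)}\lesssim T^{-1}\nr{U(t)} .
\end{equation}
Apply Lemma \ref{Lyap} to $V$, and absorb $2\re\langle\hat F,\hat m\rangle$ by Young's inequality, as in \cite{XMK}. We get
\begin{align}
|\hat V(t)|^2&\lesssim e^{-\la\Theta^2t}|\hat V(t/2)|^2+\int_{t/2}^te^{-\la\Theta^2(t-\tau)}\big(|\hat F_1|^2+|\xi|^2|\hat\Pi|^2\big)\,d\tau,\label{Vd}\\
y(t)&\lesssim e^{-\la t}y(t/2)+\int_{t/2}^te^{-\la(t-\tau)}\big(\Theta|\hat B|+|\hat F_1|+|\hat\Pi|\big)\,d\tau\qquad(|\xi|\le1).\label{yd}
\end{align}
Note that $\Theta\le1$, $\Theta|\xi|\le1$ and $\Theta^{2j}e^{-\la\Theta^2t}\lesssim(1+t)^{-j}$. Multiplying \eqref{Vd} by $\Theta^2$ and using \eqref{Fest} and \eqref{nest}, we find
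\[
\nr{\Theta V(t)}\lesssim T^{-1}\nr{U(t/2)} .
\]
We have $J|\hat V_*|\lesssim\Theta|\hat V|$ on $|\xi|\ge1$, and $J|\hat V_*|\lesssim y+\Theta|\hat B|$ on $|\xi|\le1$. So \eqref{yd} and \eqref{E2} give
\[
\nr{JV_*(t)}\lesssim T^{-1}\nr{U(t/4)} .
\]
Insert this and \eqref{base} into \eqref{W1} with $t_0=t/2$. Since $Z=W+Y$, \eqref{Y} yields
\begin{equation}\label{gain}
\nr{Z(t)}+\nr{JE(t)}\lesssim T^{-1}\nr{U(t/8)}\qquad\text{for all }R\ge0 .
\end{equation}
Arguing as for \eqref{Ul}, we conclude that for $0\le l<N$
\begin{equation}\label{Zl}
\norm{\Lambda^l(Z,JE)(t)}_{L^2}\le C_0T^{-1}\Phi_l,\qquad\norm{|\xi|^l\hat Z(t)}_{L^2(|\xi|\ge1)}\le C_0T^{-(N-l+1)} .
\end{equation}
This proves \eqref{d2}. For $E$, use \eqref{Zl} on $|\xi|\le1$ and the second bound of \eqref{Ul} on $|\xi|\ge1$. This proves \eqref{d3} when $N-k\ge k+1+s$.

\smallskip
{\it Step 3. Decay of $n$.}
By \eqref{gain}, \eqref{norms} and \eqref{base}, we have $\norm{Z(t)}_{L^\infty}\lesssim T^{-2}$. Hence
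\[
\mathfrak n(t)\lesssim T^{-2}\nr{U(t/8)},\qquad\nr{\Pi(t)}\lesssim T^{-3}\nr{U(t/8)} .
\]
Multiplying \eqref{Vd} by $\Theta^4$ now gives
\begin{equation}\label{gain2}
\nr{\Theta^2V(t)}^2\lesssim\frac{\nr{U(t/2)}^2}{T^4}+\int_{t/2}^t\Big(\frac{\mathfrak n^2}{(1+t-\tau)^2}+\nr\Pi^2\Big)\,d\tau\lesssim\frac{\nr{U(t/16)}^2}{T^4} .
\end{equation}
Let $\chi$ be the projection onto the frequencies $|\xi|\le1$. There we have $|\widehat{f(n)}|\le|\xi||\hat E|\lesssim\Theta y$. So \eqref{yd}, \eqref{gain2} and \eqref{UV} imply $\nr{\chi n(t)}\lesssim T^{-2}\nr{U(t/32)}$, and therefore
\begin{equation}\label{nlow}
\norm{\Lambda^k\chi n(t)}_{L^2}\le C_0T^{-2}\Phi_k .
\end{equation}
Together with the second bound of \eqref{Zl}, this proves \eqref{d4} for $N\ge2k+1+s$.

Suppose now that $c\ne1$. Integrate \eqref{W1}, with $t_0=0$, against $R^{5/2}\,dR/R$. We have $\norm{JV_*}_{\dot B^{5/2}_{2,1}}\lesssim\norm U_{\dot B^{3/2}_{2,1}}$. So \eqref{Xu} and \eqref{base} give $\norm{W(t)}_{\dot B^{5/2}_{2,1}}\lesssim T^{-1}$, and hence $b(t)\lesssim T^{-1}$.

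For $R\ge1$, the symbol of $A_RJ^2$ is at most $\Theta^2$. Apply \eqref{W2} with $t_0=t/2$ and with $M+1$ in place of $M$. By \eqref{gain}, \eqref{gain2} and the bound for $n_*$ in \eqref{Y},
\[
\norm{A_R^{M+1}n(t)}_{L^2}\lesssim\norm{A_R^{M+1}W(t)}_{L^2}+\nr{\Theta^2V(t)}\lesssim T^{-2}\nr{U(t/32)}\qquad(R\ge1).
\]
Then \eqref{high} and \eqref{master} give $\norm{|\xi|^k\hat n(t)}_{L^2(|\xi|\ge1)}\le C_0T^{-(N-k+2)}$. With \eqref{nlow}, this proves \eqref{d4} for $N\ge2k+s$.

\smallskip
{\it Step 4. The case $B_\infty=0$.}
As in \cite{D,TWW}, we use the decoupling of the longitudinal waves. The function $\phi=f(n)$ satisfies $\pa_t\phi=-\dv m$ and
\[
\pa_t^2\phi+\nu\pa_t\phi+\phi-c^2\Delta\phi=-\dv F .
\]
For $\ve$ small, the quantity
\[
\mathfrak e^2=|\pa_t\hat\phi|^2+(1+c^2|\xi|^2)|\hat\phi|^2+\ve\re\langle\pa_t\hat\phi,\hat\phi\rangle
\]
obeys $\pa_t\mathfrak e+\la\mathfrak e\lesssim|\xi||\hat F|$, uniformly in $\xi$. Hence
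\begin{equation}\label{KG}
\norm{\Lambda^k(f(n),\dv m)(t)}_{L^2}\lesssim e^{-\la t}\norm{U_0}_{H^{k+1}}+\int_0^te^{-\la(t-\tau)}\norm{\Lambda^{k+1}F}_{L^2}\,d\tau .
\end{equation}
Since $N\ge3+s$, \eqref{master}, \eqref{gain} and \eqref{norms} give
\[
\norm U_{L^\infty}\le C_0T^{-(3/2+s)},\qquad\norm Z_{L^\infty}\le C_0T^{-(5/2+s)}.
\]
We also have $N\ge2k+2+s$ and $N>k+2$. So \eqref{Ul} and \eqref{Zl} give
\[
\norm{\Lambda^{k+1}U}_{L^2}+\norm{\Lambda^{k+2}Z}_{L^2}+T\norm{\Lambda^{k+1}Z}_{L^2}\le C_0T^{-(k+1+s)} .
\]
By \eqref{Fest},
\[
\norm{\Lambda^{k+1}F}_{L^2}\lesssim\norm Z_{L^\infty}\norm{(\Lambda^{k+1}U,\Lambda^{k+2}Z)}_{L^2}+\norm U_{L^\infty}\norm{\Lambda^{k+1}Z}_{L^2}\le C_0T^{-(k+\frac72+2s)} .
\]
By \eqref{UV}, the same bound holds for $\norm{\Lambda^{k+1}(m-u)}_{L^2}$, and $\norm{\Lambda^kn}_{L^2}\sim\norm{\Lambda^kf(n)}_{L^2}$. Thus \eqref{KG} yields \eqref{d5}.\hfill$\Box$

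\subsection{Proof of Theorem \ref{converse}}

Let $\alpha=k+s$ in case (i) and $\alpha=k+1+s$ in case (ii), and put $N=k+\alpha$. Sufficiency follows from Theorem \ref{decay}, applied with the index $\max\{N,5/2\}$. For necessity, fix $M$, depending only on $k$, with $2M>N+1$.

\smallskip
{\it Step 1. Reduction.}
We show that each of the assumed decay estimates implies
\begin{equation}\label{red}
\norm{\Lambda^kV(t)}_{L^2}\le C_0T^{-(k+s)},\qquad\norm{|\xi|^k\hat V(t)}_{L^2(|\xi|\ge1)}\le C_0T^{-\alpha}.
\end{equation}
For $R>0$ we have $\nr{U(t)}\to0$ as $t\to\infty$, by \eqref{master} with the indices $0$ and $5/2$. So \eqref{E3} gives $\nr{U(t)}^2\lesssim\int_t^\infty\nr Z^2\,d\tau$. Integrating in $R$ if $k>0$, and letting $R\to0$ if $k=0$, we find
\[
\norm{\Lambda^kU(t)}_{L^2}^2\lesssim\int_t^\infty\norm{\Lambda^kZ}_{L^2}^2\,d\tau .
\]
Thus \eqref{d2} implies \eqref{d1}, and so does \eqref{d3}. By \eqref{UV}, this proves the first bound of \eqref{red}, and in case (i) also the second.

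In case (ii), let $|\xi|\ge1$ and set
\[
\mathcal F=|\hat E|^2+|\hat B|^2-|\xi|^{-2}\re\langle\hat E,i\xi\times\hat B\rangle\sim|(\hat E,\hat B)|^2 .
\]
Maxwell's equations give $\pa_t\mathcal F+\la\mathcal F\lesssim|\hat m|^2+|\hat E|^2$. Multiply by $|\xi|^{2k}$, integrate over $|\xi|\ge1$, and use \eqref{d3} and \eqref{UV}. The second bound of \eqref{red} follows.

\smallskip
{\it Step 2. Low frequencies.}
Since $[H_0]_0$ is always finite, let $s>0$. Put $\mathcal C_r=\{r/2\le|\xi|\le r\}$ and $t=r^{-2}$, with $r\le r_0$. By \eqref{semi}, \eqref{low1} and \eqref{quad},
\[
\norm{\hat H_0}_{L^2(\mathcal C_r)}\lesssim\norm{\hat H(t)}_{L^2(\mathcal C_r)}+r\norm{\hat H_0}_{L^2(\mathcal C_r)}+r^5+r^{7/2}Q(t).
\]
By \eqref{quad}, \eqref{Qt} and \eqref{red}, we have $\norm{\hat H(t)}_{L^2(\mathcal C_r)}\le C_0r^s+Cr^{9/2}Q(t)$. Hence, for all small $r$,
\begin{equation}\label{Hnec}
\norm{\hat H_0}_{L^2(\mathcal C_r)}\le C_0r^s+Cr^{7/2}Q(r^{-2}).
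\end{equation}
Using $Q(t)\lesssim t$ and summing over dyadic annuli, we get $[H_0]_{\min\{s,3/2\}}<\infty$. If $s>3/2$, Theorem \ref{decay} then gives $\norm{U(t)}_{L^2}\le C_0T^{-3/2}$. So $Q$ is bounded, and \eqref{Hnec} gives $[H_0]_s<\infty$.

\smallskip
{\it Step 3. High frequencies.}
Let $\omega(R)=\nr{U_0}$. By \eqref{norms}, we must show that $R^N\omega(R)$ is bounded for dyadic $R\ge1$. Use \eqref{W1} with $t_0=0$, Young's convolution inequality, \eqref{Y}, \eqref{E2} and \eqref{a}. They give
\[
\int_0^{R^2}\nr Z^2\,d\tau\lesssim\nr{Z_0}^2+\mathcal J+\delta^2\omega(R)^2,\qquad\mathcal J:=\nr{JV_0}^2+\int_0^{R^2}\nr{JV}^2\,d\tau .
\]
Insert this into \eqref{E3} with $t_1=0$ and $t_2=R^2$. If $\delta\le\delta_1$ and $\delta_1$ is small in terms of $M$, the term $\delta^2\omega(R)^2$ is absorbed. We have $\nr{Z_0}\le C_0R^{-N}$ by hypothesis. Also $\nr{U(R^2)}\le C_0(R^{-2M}+R^{-k-\alpha})$ by \eqref{red} and \eqref{UV}. Therefore
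\begin{equation}\label{om}
\omega(R)^2\le C_0R^{-2N}+C\mathcal J .
\end{equation}

The frequencies $|\xi|\le1$ contribute at most $CR^{2-4M}\le CR^{-2N}$ to $\mathcal J$. For dyadic $\ell\ge1$, let $v_\ell(\tau)=\norm{\hat V(\tau)}_{L^2(\ell\le|\xi|\le2\ell)}$. By \eqref{E2} and \eqref{red},
\[
v_\ell(\tau)\lesssim\omega(\ell),\qquad v_\ell(\tau)\le C_0\ell^{-k}(1+\tau)^{-\alpha/2}.
\]
Let $0<\ve<1$. We use the first bound when $1+\tau\le\ve\ell^2$, and the second otherwise. This gives
\[
\ell^{-2}\Big(v_\ell(0)^2+\int_0^{R^2}v_\ell^2\,d\tau\Big)\le C\min\{\ve,R^2\ell^{-2}\}\,\omega(\ell)^2+C_0\ve^{-\alpha}R^2\ell^{-2-2N}.
\]
Multiply by $\min\{1,\ell/R\}^{4M}$ and sum over $\ell$. Since $4M>2N+2$, the last terms add up to at most $C_0\ve^{-\alpha}R^{-2N}$. For $\ell>R$ we have $\omega(\ell)\le\omega(R)$ and $\min\{\ve,R^2\ell^{-2}\}\le\sqrt\ve R/\ell$. So \eqref{om} becomes
\[
R^{2N}\omega(R)^2\le C_0\ve^{-\alpha}+C\sqrt\ve\,\omega^*(R),\qquad\omega^*(R):=\max_{1\le\ell\le R}\ell^{2N}\omega(\ell)^2 .
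\]
The function $\omega^*$ is finite and nondecreasing, so the left-hand side may be replaced by $\omega^*(R)$. Choosing $\ve$ with $C\sqrt\ve\le1/2$, we see that $\omega^*$ is bounded. Hence $U_0\in B^N_{2,\infty}$.\hfill$\Box$

\subsection{Proof of Theorem \ref{barrier}}

{\it Step 1. The lower bound.}
By \eqref{master} with $s=7/2$ and $N=5/2$,
\begin{equation}\label{dom}
\norm{U(t)}_{L^2}\lesssim(\mathcal I+\mathcal I^2)T^{-5/2}.
\end{equation}
So $\mathbb S$ converges absolutely, $Q$ is bounded, and $\Sigma\in L^1((0,\infty)\times\mathbb R^3)$. The integral of $\Sigma$ differs from $\mathbb S$ by a multiple of the identity. Take $t=r^{-2}$ and $\xi=r\zeta$ with $\zeta\in\mathcal C_1$. By dominated convergence, as $r\to0$,
\[
r^{-2}\int_0^te^{-(t-\tau)L(\xi)}\big(\xi\times\hat\Sigma(\tau,\xi)\xi\big)\,d\tau\longrightarrow e^{-L(\zeta)}(\zeta\times\mathbb S\zeta)\quad\text{in }L^2(\mathcal C_1).
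\]
By \eqref{semi}, the limit vanishes only if every nonzero vector is an eigenvector of $\mathbb S$, that is, only if $\mathbb S$ is a multiple of the identity. In $L^2(\mathcal C_r)$, both $e^{-tL}\hat H_0$ and the right-hand side of \eqref{low1} are $o(r^{7/2})$. By \eqref{quad}, \eqref{Qt} and \eqref{low2}, so is $\hat H(t)-\hat B(t)$. Hence
\[
\liminf_{r\to0}r^{-7/2}\norm{\hat B(r^{-2})}_{L^2(\mathcal C_r)}>0,
\]
and \eqref{lower} follows.

\smallskip
{\it Step 2. An example.}
For $0<r\le1$, choose a real divergence free field $\psi$ with $\norm\psi_{L^2}=1$ such that $\hat\psi$ is smooth and supported in $\{\xi\in\mathcal C_r:\xi_1^2+\xi_2^2\le|\xi|^2/10\}$. Let $V^L=(n^L,m^L,E^L,B^L)$ solve \eqref{EM} with zero sources and data $(0,0,0,\psi)$. It has the same Fourier support for all time, so it decays exponentially by \eqref{L1}. Put
\[
\mathbb S^L=\int_0^\infty\!\!\int_{\mathbb R^3}(E^L\otimes E^L+B^L\otimes B^L-m^L\otimes m^L)\,dx\,dt .
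\]
By \eqref{L1}, $\int_0^\infty\norm{(m^L,E^L)}_{L^2}^2\,dt\le C$ with $C$ independent of $r$. Then $\pa_tB^L=-\curl E^L$ gives $\norm{B^L(t)-\psi}_{L^2}\le Cr\sqrt t$, and so $\int_0^\infty\norm{B^L}_{L^2}^2\,dt\ge\la r^{-2}$. The support condition and $\xi\cdot\hat B^L=0$ imply $|\hat B^L_3|^2\le|\hat B^L|^2/10$. Therefore
\[
\operatorname{tr}\mathbb S^L-3\mathbb S^L_{33}\ge\tfrac7{10}\la r^{-2}-C .
\]
Fix $r$ so small that this is positive. Then $\mathbb S^L$ is not a multiple of the identity.

Now solve the nonlinear system with $U_0=\ve(0,0,0,\psi)$. Then $H_0=\ve\psi$ and $\mathcal I=O(\ve)$. By \eqref{Xu}, $\norm{F(t)}_{L^2}=O(\ve^2)$ uniformly in $t$. The energy identity for $V-\ve V^L$ thus gives $\norm{V(t)-\ve V^L(t)}_{L^2}=O(\ve^2t)$. By \eqref{dom} and dominated convergence, $\ve^{-2}\mathbb S\to\mathbb S^L$ as $\ve\to0$. Hence, for all small $\ve$, the matrix $\mathbb S$ is not a multiple of the identity and \eqref{lower} holds. These data satisfy $[H_0]_s<\infty$ and $U_0\in B^N_{2,\infty}$ for all $s$ and $N$, so \eqref{d1} fails for every $s>7/2$.\hfill$\Box$

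\end{document}
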